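\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Proposition]{Example}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title[A Marchenko--Pastur theorem for graphical models]{A Marchenko--Pastur theorem for the maximum likelihood estimator in graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Gaussian graphical model, the maximum likelihood estimator of the covariance is the maximum determinant completion of the sample covariance matrix. We study its eigenvalues for $N$ standard Gaussian observations of $n$ variables, with $N/n\to\alpha$, along an arbitrary sequence of graphs converging to a graphon $W$. There is a critical ratio $\alpha_c(W)$. Above it, the estimator exists and has a limiting eigenvalue distribution which depends only on $W$ and $\alpha$. Below it, every positive semidefinite completion has at least $(\alpha_c-\alpha-o(1))n$ eigenvalues tending to zero. For quasirandom graphs, such as Paley graphs, we compute the critical ratio and the limit law.
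\end{abstract}

\section{Introduction}

This paper determines the high-dimensional asymptotics of the spectrum of the maximum likelihood estimator (MLE) for general dense graphical models, under the identity covariance.

A Gaussian graphical model prescribes zeros in the inverse covariance matrix \cite{Dempster,Lauritzen}. For the complete graph, the MLE is the sample covariance matrix, and its eigenvalues follow the Marchenko--Pastur law. Nakashima and Graczyk \cite{NG} proposed to extend such theorems to growing graphical models, with a view to the estimation of large covariance matrices. They treated Wigner and quadratic Wishart ensembles on daisy graphs. These graphs are decomposable and their cones are homogeneous, so the ensembles can be built from matrices with independent entries and a variance profile.

No such construction is available for the MLE on a non-decomposable graph. It is defined implicitly by a convex program, and even its existence is a difficult question \cite{Buhl,Uhler,GS,BS,BDGNST}; see \cite{Bernstein} for a survey. These works concern existence for almost all data or with positive probability, and they give no information on eigenvalues. We know of no earlier limit theorem for the spectrum of the MLE along general graph sequences.

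Our main result is Theorem~\ref{main}. It applies to every sequence of graphs which converges in the sense of dense graph limits, and every sequence of graphs has such a subsequence. The graphs are deterministic and need not be decomposable, regular or symmetric. The theorem gives a critical ratio of sample size to dimension, a limit law above this ratio, and a collapse of the spectrum below it. Theorem~\ref{quasi} makes the ratio and the law explicit for quasirandom graphs. Below the critical ratio we prove that the MLE is degenerate if it exists. We do not prove that it fails to exist, except for decomposable graphs.

The main tool is the \emph{smoothing method} of Section~\ref{smooth}. Moment computations solve the likelihood equations only up to errors which are small in Hilbert--Schmidt norm. Such errors can destroy positive definiteness. Theorem~\ref{smoothing} shows that they become small in operator norm after we resample a small set of variables, add a little noise to the others, and average. Averaging preserves both positivity and linear constraints. We therefore obtain exactly feasible points for the likelihood problem and for its dual.

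Theorem~\ref{smoothing} is a finite-dimensional, graph-dependent form of the free ultracontractivity of Bo\.zejko and Biane \cite{Bozejko,Biane}, which goes back to Haagerup \cite{Haagerup}. Its proof uses an encoding of walks in the manner of F\"uredi and Koml\'os \cite{FK}. Our polynomials are close to graph matrices \cite{AMP} and to traffics \cite{Male}. Graph limits were used for variance profiles in \cite{Zhu} and for low rank completion in \cite{Chatterjee}.

The closest recent results concern particular random semidefinite programs: the Lov\'asz number of a random graph \cite{PX}, and ellipsoid fitting \cite{CPTX,KS,MW}. The idea that masked polynomials behave as free semicircular elements, which we use in Section~\ref{secquasi}, appears in the work of Potechin and Xu \cite{PX}. There the graph supplies the randomness. Here it supplies none.

\section{Preliminaries}

For a real $n\times n$ matrix $B$ we put $\tau(B)=\tr B/n$ and $\|B\|_2=\tau(B^TB)^{1/2}$. We write $\|B\|$ for the operator norm, $\|B\|_F$ for the Frobenius norm, and $B_V$ for the principal submatrix indexed by $V\subset[n]$. If $B$ is symmetric, $\mu_B$ is its empirical eigenvalue distribution. Scalars are identified with multiples of the identity.

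\subsection{Maximum likelihood in graphical models}

Let $G$ be a graph on $[n]$. Put $g(i,j)=1$ if $i=j$ or $ij$ is an edge, and $g(i,j)=0$ otherwise. Let $\pi$ be entrywise multiplication by $g$. The cone of the model is $P_G=\{K\succ0:\pi K=K\}$. A \emph{completion} of a symmetric matrix $T$ is a symmetric matrix $C$ with $\pi C=\pi T$.

We use the following classical facts \cite{Dempster,GJSW,Lauritzen}. If $T$ has a positive definite completion, it has a unique one of maximal determinant, denoted by $\widehat C(T)$, and $\widehat C(T)^{-1}\in P_G$. The MLE for a sample covariance matrix $S$ exists if and only if $S$ has a positive definite completion, and then it is $\widehat\Sigma=\widehat C(S)$.

Put $\ell(T)=\tau\log\widehat C(T)$. Then $\ell(cT)=\ell(T)+\log c$, and $\ell$ is nondecreasing in the Loewner order. For $K,C\succ0$ set
\[
D(K,C)=\tau(KC)-\tau\log K-\tau\log C-1\ge0 .
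\]
For $K\in P_G$ we have $\tau(K\widehat C(T))=\tau(KT)$. Hence
\begin{equation}\label{dual}
\begin{gathered}
\tau\bigl(\widehat C(T)^{-1}T\bigr)=1,\\
0\le D\bigl(K,\widehat C(T)\bigr)=\tau(KT)-\tau\log K-1-\ell(T)\qquad(K\in P_G).
\end{gathered}
\end{equation}

\subsection{Graph limits and the ensemble}

A \emph{graphon} is a symmetric measurable function $W\colon[0,1]^2\to[0,1]$. Graphs $G_n$ on $[n]$ \emph{converge} to $W$ if, for every finite simple graph $F$, the probability that a uniform random map $V(F)\to[n]$ is a homomorphism into $G_n$ tends to $\int\prod_{uv\in E(F)}W(x_u,x_v)\,dx$. Every graphon is such a limit, and every sequence has a convergent subsequence \cite{Lovasz}. The index $n$ may run over any infinite set of integers.

Throughout the paper, $G_n\to W$ and $\alpha_n:=N/n\to\alpha\in(0,\infty)$. Let $X$ be an $n\times N$ matrix with independent $N(0,1/n)$ entries, and put
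\[
A=XX^T,\qquad S=A/\alpha_n .
\]
Thus $S$ is the sample covariance matrix of $N$ independent $N(0,I_n)$ vectors.

\subsection{Comparison of eigenvalue distributions}

For probability measures on $(0,\infty)$, let $d$ be the L\'evy distance between their images under the logarithm. It is a complete metric for weak convergence.

\begin{Lemma}\label{levy}
For $K,C\succ0$ we have $d(\mu_C,\mu_{K^{-1}})\le(3D(K,C))^{1/3}$. The same holds for the spectral laws of positive invertible elements of a von Neumann algebra with a tracial state.
\end{Lemma}

\begin{proof}
Suppose $D(K,C)\le\delta^3/3$ with $0<\delta\le1$. We have $D(K,C)=\tau h(C^{1/2}KC^{1/2})$ with $h(x)=x-\log x-1$, and $h\ge\delta^2/3$ outside $[e^{-\delta},e^\delta]$. So the quadratic form of $K$ lies between those of $e^{-\delta}C^{-1}$ and $e^{\delta}C^{-1}$ on a subspace of relative codimension at most $\delta$. The min-max principle gives the claim.
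\end{proof}

\section{The Limiting Eigenvalue Distribution}

\begin{Theorem}\label{main}
Let $W$ be a graphon. There exist a number $\alpha_c=\alpha_c(W)\in[0,1]$ and, for each $\alpha>\alpha_c$, a probability measure $\mu_{W,\alpha}$ on $(0,\infty)$, such that the following holds almost surely whenever $G_n\to W$ and $N/n\to\alpha\in(0,\infty)$.
\begin{enumerate}
\item[(i)] Let $\alpha>\alpha_c$. For all large $n$, the matrix $S$ has a completion whose eigenvalues are at least a constant $\lambda(W,\alpha)>0$. In particular the MLE $\widehat\Sigma$ exists. Moreover,
\[
\mu_{\widehat\Sigma}\to\mu_{W,\alpha}\ \text{ weakly},\qquad
\frac1n\log\det\widehat\Sigma\to\int\log x\,d\mu_{W,\alpha}(x)\in\R .
\]
\item[(ii)] Let $\alpha<\alpha_c$, $0<\beta<\alpha_c-\alpha$ and $t>0$. For all large $n$, every positive semidefinite completion of $S$ has more than $\beta n$ eigenvalues in $[0,t)$.
\end{enumerate}
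\end{Theorem}

\begin{Remark}
For complete graphs, $\alpha_c=1$ and $\mu_{W,\alpha}$ is the Marchenko--Pastur law. Part (ii) then corresponds to its atom of mass $1-\alpha$ at zero, so the bound on $\beta$ cannot be improved in general. Since $\tau(\widehat\Sigma)\to1$, part (ii) also implies $n^{-1}\log\det\widehat\Sigma\to-\infty$ along the $n$ for which $\widehat\Sigma$ exists. The critical case $\alpha=\alpha_c$ is not treated.
\end{Remark}

\begin{Remark}
The likelihood ratio statistic for testing independence within the model $G_n$ is $N(\sum_i\log S_{ii}-\log\det\widehat\Sigma)$. For $\alpha>\alpha_c$ it equals $Nn\bigl(-\int\log x\,d\mu_{W,\alpha}+o(1)\bigr)$ under the null hypothesis.
\end{Remark}

\begin{Example}
Let $G_n$ be decomposable, with clique number $w_n$. The MLE exists almost surely if $N\ge w_n$, and not otherwise. When it exists, $\det\widehat\Sigma$ is a product of $n$ variables $\chi^2_{N-d_i}/N$ with $d_i<w_n$ \cite{Lauritzen}. Comparison with Theorem~\ref{main} gives $w_n/n\to\alpha_c$. Here the MLE does not exist for $\alpha<\alpha_c$. For the daisy graphs of \cite{NG}, with a core of $(c+o(1))n$ vertices, we get $\alpha_c=c$.
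\end{Example}

\section{The Smoothing Method}\label{smooth}

\subsection{Wishart polynomials on a graph}

A \emph{kernel of length} $k\ge0$ is a function $b\colon[n]^{k+1}\to\R$. It defines the matrix
\[
M_b(i,j)=\sum_{i_0=i,\;i_1,\dots,i_{k-1},\;i_k=j}b(i_0,\dots,i_k)\,A_{i_0i_1}\cdots A_{i_{k-1}i_k},
\]
which is diagonal if $k=0$. After expanding $A=XX^T$, each term contains $2k$ entries of $X$. They correspond to the \emph{steps} of a walk $i_0,a_1,i_1,\dots,a_k,i_k$, which alternates between \emph{variable} and \emph{sample} vertices. Let $\wick{M_b}$ be obtained by replacing each such product by its Wick product.

We use three standard facts \cite{Janson}. A product of centered Gaussian variables is the sum, over partial pairings, of the product of the paired covariances times the Wick product of the unpaired variables. The expectation of a product of Wick products is the sum over complete pairings with no pair inside one Wick product. Conditional expectation with respect to a Gaussian subspace acts factor by factor inside a Wick product.

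Consider the trace of a product of matrices $M_b$ or $\wick{M_b}$, which we call \emph{blocks}. The transpose of a block is again a block. The blocks form a closed walk with $L$ steps. Given a pairing $\omega$ of the steps, identify paired steps, matching their ends of the same type. We obtain a connected bipartite multigraph $\Gamma_\omega$ with $L/2$ edges, each carrying two steps. Let $e(\omega)$ be the number of edges outside a spanning tree, and $j(\omega)$ the number of sample vertices. Then
\begin{equation}\label{wick}
\E\,\tau(\text{product of blocks})=\sum_\omega n^{-e(\omega)}\alpha_n^{j(\omega)}\Bigl\langle\prod b\Bigr\rangle_\omega .
\end{equation}
The sum is over pairings with no pair inside a Wick block. The bracket is the average of the product of the kernels over all labellings of the variable vertices of $\Gamma_\omega$ by $[n]$. We also write $\langle\cdot\rangle$ for the average of a single kernel over its arguments.

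Let $F$ be a finite simple graph with distinct \emph{roots} $0,\dots,k$. Let $b_F(i_0,\dots,i_k)$ be the average of $\prod_{uv\in E(F)}g(i_u,i_v)$ over the labels of the other vertices. Let $\cP$ be the real vector space spanned by the symbols $M_{b_F}$. We call its elements \emph{polynomials}, and write $P(X)$ for the matrix defined by $P$, $G_n$ and $X$. The space $\cP$ contains $1$ and $A$. It is closed under products (glue two graphs at a root), under transposition (reverse the roots), and under $\pi$ (join the first and last roots).

\begin{Lemma}\label{moments}
For $P\in\cP$, the variable $\tau(P(X))$ converges in $L^2$ to a constant $\tau_W(P)$ which depends only on $P$, $W$ and $\alpha$. Moreover, $\tau_W((P^TP)^q)\le c_P^{2q}$ for all $q$ and some $c_P<\infty$.
\end{Lemma}

\begin{proof}
Only the terms with $e=0$ survive in \eqref{wick}. Since $g(i,i)=1$ and $g^2=g$, each bracket is, up to $O(1/n)$, the homomorphism density in $G_n$ of a fixed simple graph. So the expectation converges. The variance is a sum over pairings which connect two closed walks. The resulting graph has at most one more vertex than edges, so each term is $O(1/n)$.

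Finally $|b_F|\le1$. Thus \eqref{wick} bounds the moments of $M_{b_F}$ by those of $A^k$, and we may take $c_P=(1+\sqrt\alpha)^{2k}$ for $P=M_{b_F}$. The triangle inequality for Schatten norms gives the general case.
\end{proof}

Put $\|P\|_W=\tau_W(P^TP)^{1/2}$. If $P$ is symmetric, the lemma gives a compactly supported law $\nu_P$ such that $\tau\varphi(P(X))\to\int\varphi\,d\nu_P$ in $L^1$, for every continuous $\varphi$ of polynomial growth.

\begin{Lemma}\label{decomp}
Every $P\in\cP$ has a decomposition
\[
P(X)=\sum_{k=0}^{k_0}\wick{M_{b_k}}+\mathcal E .
\]
Here $k_0$ does not depend on $n$, the $b_k$ are deterministic, uniformly bounded kernels of length $k$, and
\[
\E\tr(\mathcal E\mathcal E^T)^q=O(n^{1-q})\quad(q\ge1),\qquad
\sum_k\alpha_n^k\langle b_k^2\rangle\to\|P\|_W^2 .
\]
\end{Lemma}

\begin{proof}
Expand $M_{b_F}$ over the partial pairings $\omega_0$ of its steps. Call $\omega_0$ \emph{reducible} if all its pairs can be removed by repeatedly erasing two consecutive paired steps. Erasing such a pair $u\to v\to u'$ identifies $u$ with $u'$. The sum over $v$ then gives a factor $\alpha_n$ if $v$ is a sample vertex, and an average if $v$ is a variable vertex. Hence a reducible $\omega_0$ contributes a power of $\alpha_n$ times some $\wick{M_{b_{F'}}}$. This is $\wick{M_{b_F}}$ if $\omega_0$ is empty, and has smaller length otherwise. These terms define the $b_k$.

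Let $\mathcal E_0$ be the term of a non-reducible $\omega_0$. Then $\E\tr(\mathcal E_0\mathcal E_0^T)^q$ is a sum of terms $O(n^{1-e(\omega)})$, over pairings $\omega$ which restrict to $\omega_0$ or its reverse in each of the $2q$ blocks. Fix a spanning tree of $\Gamma_\omega$. After all erasures, each block is a non-backtracking walk which uses some edge twice. This is impossible in a tree, so each block has a step outside the tree. There are $2e(\omega)$ such steps in all, so $e(\omega)\ge q$.

Wick blocks of different lengths are orthogonal. In \eqref{wick} for $\wick{M_b}\,\wick{M_b}^T$, only the nested pairing has $e=0$, and it gives $\alpha_n^k\langle b^2\rangle$. The last assertion follows.
\end{proof}

\subsection{A Haagerup inequality for Wick blocks}

\begin{Proposition}\label{haagerup}
Let $b$ be uniformly bounded kernels of fixed length $k$, and let $\beta>0$. Suppose that, for large $n$,
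\[
\alpha_n^k\,\langle b^2\mid i_m=v\rangle\le\beta^2\qquad(0\le m\le k,\ v\in[n]).
\]
Then $\limsup_n\bigl(\E\|\wick{M_b}\|^2\bigr)^{1/2}\le(2k+1)\max(1,\alpha^{-1/2})\,\beta$.
\end{Proposition}

\begin{proof}
The case $k=0$ is clear. Let $k\ge1$, $M=\wick{M_b}$, $q=\lceil(\log n)^2\rceil$ and $\beta_n=\max(1,\alpha_n^{-1/2})\beta$. Apply \eqref{wick} to $(MM^T)^q$. There are $2q$ blocks and $L=4kq$ steps. Below, $c_1,c_2$ do not depend on $n$ or $q$.

For each $\omega$ choose a spanning tree $\mathcal T$ of $\Gamma_\omega$, rooted at a variable vertex, and put $e=e(\omega)$. Call a block \emph{good} if all its steps lie in $\mathcal T$. At most $2e$ blocks are bad. A good block uses no edge twice, so it is a simple path in $\mathcal T$. Its \emph{top} is its vertex closest to the root. For each of its other vertices, the block contains the edge from that vertex to its parent. Thus any vertex is a non-top vertex of at most two good blocks.

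\emph{The size of a term.} Bound the kernels of bad blocks by $\sup|b|$. Average over the labels from the leaves towards the root, as in Finner's inequality \cite{Finner}. When we reach a vertex $v$, the blocks with top $v$ have no other label left, and we bound them by their supremum over the label of $v$. At most two other factors depend on this label, and we apply the Cauchy--Schwarz inequality to them. In the end each good block contributes at most $\alpha_n^{-k/2}\beta$.

Next distribute the factor $\alpha_n^{j(\omega)}$. For each sample vertex, give $\alpha_n^{1/2}$ to both steps on the edge to its parent. A good block receives $\alpha_n^{k/2}$ or $\alpha_n^{(k-1)/2}$, according to the type of its top. A bad block receives a bounded factor. So the term of $\omega$ is at most $\beta_n^{2q}(c_1/n)^{e}$ in absolute value.

\emph{The number of terms.} Regard the closed walk as the boundary of an $L$-gon, and glue its sides according to $\omega$. This embeds $\Gamma_\omega$ in a closed surface, with a single face. A small neighbourhood of $\mathcal T$ is a disc. A tour of its boundary passes once along each step in $\mathcal T$. If $e\ge1$, the $2e$ steps outside $\mathcal T$ cut the polygon boundary into $2e$ arcs, possibly empty. The tour consists of these arcs in some order, each in one of its two directions. Start the tour at the beginning of an arc, or at the beginning of the first block if $e=0$.

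In the order of the tour, the pairing of the steps in $\mathcal T$ is non-crossing. It is determined by marking each step as the first or the second visit to its edge. A first visit immediately followed by a second visit forms a pair, which cannot occur inside a block. A good block is an interval of the tour, so its marks are some second visits followed by some first visits. This leaves $2k+1$ choices.

There are at most $L^{2e}$ choices for the pairs outside $\mathcal T$, at most $(2L)^{2e}$ for the order and directions of the arcs, and at most $2^{2k}$ for the marks of each bad block. Hence at most $(2k+1)^{2q}(c_2L^4)^e$ pairings have $e(\omega)=e$. For large $n$ we obtain
\[
\E\|M\|^{2q}\le n\bigl((2k+1)\beta_n\bigr)^{2q}\sum_{e\ge0}\Bigl(\frac{c_1c_2L^4}{n}\Bigr)^e\le2n\bigl((2k+1)\beta_n\bigr)^{2q}.
\]
Since $(2n)^{1/2q}\to1$, the proposition follows.
\end{proof}

\subsection{From the Hilbert--Schmidt norm to the operator norm}

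Let $0<\eps<1$ and $V\subset[n]$. Let $X''$ be an independent copy of $X$, and define $X'$ by its rows:
\[
x_i'=\sqrt{1-\eps}\,x_i+\sqrt\eps\,x_i''\quad(i\in V),\qquad x_i'=x_i''\quad(i\notin V).
\]
The pair $(X,X')$ is exchangeable. For $P\in\cP$ put
\[
\overline P=\E\bigl[P(X')_V\bigm|X\bigr].
\]
This operation preserves positivity and commutes with $\pi$. Also $\overline A=(1-\eps)A_V+\eps\alpha_n$.

\begin{Theorem}\label{smoothing}
There is a constant $\Lambda(\eps)$, depending only on $\eps$ and $\alpha$, with the following property. If $P\in\cP$ and $\|P\|_W<\delta$, there are deterministic sets $V\subset[n]$, with $|V|\ge(1-\eps)n$ for large $n$, such that
\[
\limsup_n\bigl(\E\|\overline P\|^2\bigr)^{1/2}\le\Lambda(\eps)\,\delta .
\]
\end{Theorem}

It is essential that $\Lambda(\eps)$ does not depend on the degree of $P$.

\begin{proof}
Take the kernels $b_k$ of Lemma~\ref{decomp}, and put
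\[
w(v)=\sum_k\frac{\alpha_n^k}{k+1}\sum_{m=0}^k\langle b_k^2\mid i_m=v\rangle,\qquad V=\{v:w(v)\le\delta^2/\eps\}.
\]
The mean of $w$ tends to $\|P\|_W^2$, so $|V^c|\le\eps n$ for large $n$. Let $b_k^V=b_k\prod_m\mathbf 1_V(i_m)$. Conditioning factor by factor gives
\[
\overline P=\sum_k(1-\eps)^k\bigl(\wick{M_{b_k^V}}\bigr)_V+\E\bigl[\mathcal E(X')_V\bigm|X\bigr].
\]
The last term is negligible, because $\E\|\mathcal E\|^4=O(1/n)$. The kernel $b_k^V$ satisfies the hypothesis of Proposition~\ref{haagerup} with $\beta^2=(k+1)\delta^2/\eps$. So we may take
\[
\Lambda(\eps)=\max(1,\alpha^{-1/2})\,\eps^{-1/2}\sum_{k\ge0}(2k+1)\sqrt{k+1}\,(1-\eps)^k .\qedhere
\]
\end{proof}

\section{Proof of the Limit Theorem}

We first treat $T=A+\eta$ for a fixed $\eta>0$. In this case $\widehat C(T)$ always exists. We remove $\eta$ in Section~\ref{remove}.

\subsection{The likelihood equations in the limit}

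By Lemma~\ref{moments}, $\tau_W$ is a tracial state on the complexification of $\cP$, and polynomials act boundedly in its GNS representation. Let $\mathcal A$ be the von Neumann algebra they generate. Let $\cH$ be the closure of the real symmetric polynomials in $L^2(\mathcal A,\tau_W)$. These objects depend only on $W$ and $\alpha$. We write $\nu_Z$ for the spectral law of $Z\in\cH$.

The map $\pi$ induces an orthogonal projection of $\cH$, with $\pi1=1$. As for matrices, a Lipschitz function $\varphi\colon\R\to\R$ acts on $\cH$ by functional calculus, with the same Lipschitz constant.

Let $K$ be positive, with $K,K^{-1}\in\cH$. We call $K$ an \emph{exact solution} if $\pi K=K$ and $\pi K^{-1}=\pi T$. For $\delta,\delta'\in(0,1)$, we call it a \emph{$(\delta,\delta')$-solution} if
\begin{equation}\label{approx}
\begin{aligned}
\|\pi(K^{-1}-T)\|_W&<\delta,&\qquad \|K\|_W&<1/\delta,\\
\|(1-\pi)K\|_W&<\delta',&\qquad \tau_W(KT)&<1+\delta'.
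\end{aligned}
\end{equation}
An exact solution is a $(\delta,\delta')$-solution for all small $\delta$ and all $\delta'$.

\begin{Lemma}\label{exist}
A $(\delta,\delta')$-solution exists for all $\delta,\delta'\in(0,1)$.
\end{Lemma}

\begin{proof}
Put $\theta=\delta^2$, $t=\delta'^2$ and $\varphi(x)=(x+\sqrt{x^2+4t})/2$. Then $\varphi$ is positive and $1$-Lipschitz, and $\varphi(x)-t/\varphi(x)=x$. The map $Z\mapsto(1-t\theta)\pi\varphi(Z)-tT$ is a strict contraction of $\cH$. Let $Z$ be its fixed point and $K=\varphi(Z)$. Then $K^{-1}=(K-Z)/t\in\cH$, and
\[
K^{-1}=T+\theta\,\pi K+t^{-1}(1-\pi)K .
\]
Taking the inner product with $K$ gives
\[
1=\tau_W(KT)+\theta\|\pi K\|_W^2+t^{-1}\|(1-\pi)K\|_W^2 .
\]
Since $\tau_W(KT)>0$ and $t^{-1}>\theta$, these two identities imply \eqref{approx}.
\end{proof}

\subsection{Convergence for $\eta>0$}

\begin{Proposition}\label{compare}
Let $\gamma>0$. Suppose that $\delta$ is small enough, and that $\delta'$ is small enough in terms of $\delta$, with bounds depending only on $\alpha,\eta,\gamma$. Then every $(\delta,\delta')$-solution $K_0$ satisfies
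\[
\limsup_n\bigl|\E\,\ell(T)+\tau_W\log K_0\bigr|\le\gamma,\qquad
\limsup_n\E\,d\bigl(\mu_{\widehat C(T)},\nu_{K_0^{-1}}\bigr)\le\gamma .
\]
\end{Proposition}

\begin{proof}
Let $\eps$ be small, and choose successively $\delta,\eps_1,\delta'\le\eps$ such that
\[
\Lambda(\eps)\delta\le\eps,\qquad\sqrt{\eps_1}\le\eps\delta,\qquad\Lambda(\eps_1)\delta'\le\eps .
\]
We write $o_\eps(1)$ for an error whose upper limit in $n$ is bounded by a function of $(\eps,\alpha,\eta)$ that tends to $0$ with $\eps$.

\emph{Step 1. Polynomial approximation.} There are symmetric $K,C\in\cP$ with the following properties. The matrices $K(X)$ and $C(X)$ are always bounded below by a positive constant. The inequalities \eqref{approx} hold for $K$, with $C$ in place of $K^{-1}$. Finally, $\tau_W\log K$ and $-\tau_W\log C$ are within $\eps$ of $\tau_W\log K_0$, and $d(\nu_{K^{-1}},\nu_{K_0^{-1}})\le\eps$.

Indeed, let $\varphi$ be the truncation to $[a,1/a]$, with $a$ small. Then $\varphi(K_0)^{\pm1}$ is close to $K_0^{\pm1}$ in $\cH$. Replace $K_0$ inside $\varphi$ by a nearby symmetric polynomial $Z$; both $\varphi$ and $1/\varphi$ are Lipschitz. Then approximate $\varphi^{\pm1}$ uniformly on the spectrum of $Z$ by polynomials of the form $a/2+h^2$.

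By \eqref{approx}, $\tau_W(K)\le2/\eta$ and $\tau_W(C)\le\alpha+\eta+1$. We shall also use that, for $B\succ0$ and $|V^c|\le\eps n$,
\begin{equation}\label{fischer}
n^{-1}\log\det B_V\ge\tau\log B-\sqrt\eps\,\tau(B)-\eps|\log\eps| .
\end{equation}
This follows from $\det B\le\det B_V\det B_{V^c}$ and $\log y\le\sqrt\eps\,y+|\log\eps|$.

\emph{Step 2. Lower bound.} Apply Theorem~\ref{smoothing} with parameter $\eps$ to $R=\pi(C-T)$. Put $r=\|\overline R\|$, so that $\E r=o_\eps(1)$. Let $\ell_V$ be $n^{-1}$ times the maximal log-determinant of a completion on the induced graph $G_n[V]$. The matrix $\overline C-\overline R+r\succeq\overline C$ is a completion of $\overline T+r$ on this graph, and
\[
\overline T+r\preceq\Bigl(1+\frac{\eps\alpha_n+r}{\eta}\Bigr)T_V .
\]
Therefore $\ell_V(T_V)\ge n^{-1}\log\det\overline C-(\eps\alpha_n+r)/\eta$. Concavity of $\log\det$ and \eqref{fischer} give
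\[
\E\,\ell_V(T_V)\ge\tau_W\log C-o_\eps(1).
\]

We now restore the vertices of $V^c$. Let $X^V$ consist of the rows of $X$ in $V$. Let $\Pi$ be the orthogonal projection of $\R^N$ onto the span of the other rows, and put $T_1=X^V(1-\Pi)(X^V)^T+\eta$. Then $T\succeq T_1\oplus\eta$, so $\ell(T)\ge\ell_V(T_1)-\eps|\log\eta|$. Let $K_1$ be the inverse of the maximum determinant completion of $T_1$. By \eqref{dual}, $\tr K_1\le n/\eta$ and
\[
\ell_V(T_V)\le\ell_V(T_1)+n^{-1}\tr\bigl(K_1X^V\Pi(X^V)^T\bigr).
\]
Given $\Pi$, the matrix $X^V\Pi$ is independent of $K_1$, and $\Pi$ has rank at most $\eps n$. So the last term has expectation at most $\eps/\eta$. We conclude that
\begin{equation}\label{lower}
\E\,\ell(T)\ge-\tau_W\log K_0-o_\eps(1).
\end{equation}

\emph{Step 3. Upper bound and eigenvalues.} Apply Theorem~\ref{smoothing} anew, with parameter $\eps_1$, to $R=(1-\pi)K$. This gives a new set $V$ and a new $X'$. Write $K'=K(X')$, $T'=X'X'^T+\eta$ and $\widehat C=\widehat C(T)$. The matrix $\overline K-\overline R$ is fixed by $\pi$, while $\pi(\widehat C_V-T_V)=0$. Hence
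\[
\E\tr(K'_V\widehat C_V)=\E\tr(\overline K\,\widehat C_V)\le\E\tr(K'_VT_V)+2\,\E\bigl[\|\overline R\|\tr T\bigr].
\]
The last term is $n\,o_\eps(1)$. By exchangeability, $\E[T_V\mid X']\preceq T'_V+\eps_1\alpha_n$. Also
\[
n^{-1}\tr(K'_VT'_V)\le\tau(K'T')+\sqrt{2\eps_1}\,\|K'\|_2\,\|T'\| .
\]
Now $\|K\|_W<1/\delta$ and $\sqrt{\eps_1}\le\eps\delta$, and $\E\|T'\|^2$ is bounded. It follows that $n^{-1}\E\tr(K'_V\widehat C_V)\le1+o_\eps(1)$. We apply \eqref{fischer} to $K'$ and to $\widehat C$, and obtain
\[
0\le\E\,D\bigl(K'_V\oplus1,\widehat C_V\oplus1\bigr)\le-\tau_W\log K_0-\E\,\ell(T)+o_\eps(1).
\]
Together with \eqref{lower}, this proves the first assertion. It also shows that the expectation of $D$ is $o_\eps(1)$. The matrices $K'_V\oplus1$ and $\widehat C_V\oplus1$ differ from $K'$ and $\widehat C$ by matrices of rank at most $2\eps_1n$. So Lemma~\ref{levy} and interlacing give $\E\,d(\mu_{\widehat C},\mu_{K'^{-1}})=o_\eps(1)$. Since $\mu_{K'^{-1}}\to\nu_{K^{-1}}$ in probability, the second assertion follows.
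\end{proof}

\begin{Theorem}\label{ridge}
For all $\alpha,\eta>0$ there are a real number $f(\alpha,\eta)$ and a probability measure $\mu^\eta$ on $(0,\infty)$, depending only on $W,\alpha,\eta$, with the following property. For every $\gamma>0$ there is $c>0$ such that, for large $n$,
\[
\mathbb P\Bigl(|\ell(T)-f(\alpha,\eta)|+d\bigl(\mu_{\widehat C(T)},\mu^\eta\bigr)>\gamma\Bigr)\le e^{-cn}.
\]
If $K$ is an exact solution, then $f(\alpha,\eta)=-\tau_W\log K$ and $\mu^\eta=\nu_{K^{-1}}$.
\end{Theorem}

\begin{proof}
Apply Proposition~\ref{compare} with $\gamma\to0$ to the solutions of Lemma~\ref{exist}. The numbers $-\tau_W\log K_0$ and the laws $\nu_{K_0^{-1}}$ form Cauchy sequences, which do not depend on $(G_n)$. Call their limits $f(\alpha,\eta)$ and $\mu^\eta$. Then $\E\,\ell(T)\to f(\alpha,\eta)$ and $\E\,d(\mu_{\widehat C(T)},\mu^\eta)\to0$. The assertion on exact solutions follows from the same proposition.

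It remains to prove concentration. Let $\|X-\widetilde X\|_F\le t$, and put $\widetilde T=\widetilde X\widetilde X^T+\eta$ and $\widetilde K=\widehat C(\widetilde T)^{-1}$. By \eqref{dual}, $\|\widetilde K^{1/2}\widetilde X\|_F^2\le n$ and $\|\widetilde K\|\le n/\eta$. Hence $\tau(\widetilde KT)\le1+w$, where $w=2t/\sqrt\eta+t^2/\eta$. By \eqref{dual} and symmetry,
\[
|\ell(T)-\ell(\widetilde T)|\le w,\qquad D\bigl(\widetilde K,\widehat C(T)\bigr)\le2w .
\]
With Lemma~\ref{levy}, this shows that $\ell(T)$ and $\mu_{\widehat C(T)}$ are uniformly continuous functions of $X$, with a modulus independent of $n$. By Gaussian concentration, the $t$-neighbourhood of a set of probability at least $1/2$ has probability at least $1-e^{-nt^2/2}$. Finally, $\log\eta\le\ell(T)\le\log\tau(T)$ gives uniform integrability, so the median of $\ell(T)$ also tends to $f(\alpha,\eta)$. The theorem follows.
\end{proof}

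\subsection{The critical ratio}\label{remove}

The function $f$ is nondecreasing in both variables. Define
\[
\alpha_c(W)=\inf\Bigl\{\alpha>0:\inf_{\eta>0}f(\alpha,\eta)>-\infty\Bigr\}.
\]
For $\alpha>1$ the least eigenvalue of $A$ tends to $(\sqrt\alpha-1)^2$, so $\alpha_c\le1$.

\begin{Lemma}\label{add}
Let $0<\beta<\eps$ and $0<t\le1$. Let $C\succeq0$ be a deterministic $n\times n$ matrix with at most $\beta n$ eigenvalues below $t$. Let $Y$ have $(\eps+o(1))n$ columns and independent $N(0,1/n)$ entries. Then $C+YY^T\succeq c_0t$ with probability $1-e^{-\Omega(n)}$, uniformly in $C$, where $c_0=c_0(\beta,\eps)>0$.
\end{Lemma}

\begin{proof}
Let $U$ be the span of the eigenvectors with eigenvalues below $t$. Put $a=(\sqrt\eps-\sqrt\beta)/2$ and $b=2+\sqrt\eps$. By the standard singular value bounds for Gaussian matrices \cite{DS}, with the stated probability $\|Y\|\le b$ and $|Y^Tu|\ge a|u|$ for all $u\in U$. Write a unit vector as $x=u+w$, with $u\in U$ and $w\perp U$. If $|w|\ge a/4b$, then $x^TCx\ge t(a/4b)^2$. Otherwise $|Y^Tx|\ge a/2-a/4$. So $c_0=(a/4b)^2$ works.
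\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to prove the statements for $A=\alpha_nS$ and to rescale. All exceptional probabilities below are exponentially small, so the Borel--Cantelli lemma applies.

(i) Choose $\alpha_1\in(\alpha_c,\alpha)$ and put $\eps=\alpha-\alpha_1$. Write $X=(X_1,Y)$, where $X_1$ has $\lfloor\alpha_1n\rfloor$ columns. Let $C_\eta=\widehat C(X_1X_1^T+\eta)$ for $0<\eta<1$. By Theorem~\ref{ridge} and the definition of $\alpha_c$, there is a constant $B$ independent of $\eta$ such that, for each $\eta$ and all large $n$,
\[
\tau\log C_\eta\ge-B,\qquad\tau(C_\eta)\le B .
\]
Hence the fraction of eigenvalues of $C_\eta$ below $\sqrt\eta$ is at most $4B/|\log\eta|$. Fix $\eta=\lambda$ so small that this fraction is at most $\eps/2$ and that $c_0(\eps/2,\eps)\sqrt\lambda\ge2\lambda$. We apply Lemma~\ref{add} conditionally on $X_1$, and get
\[
C_*:=C_\lambda-\lambda+YY^T\succeq\lambda .
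\]
The matrix $C_*$ is a completion of $A$. So $\widehat C(A)$ exists, and its inverse $\widehat K$ satisfies $1=\tau(\widehat KC_*)\ge\lambda\tau(\widehat K)$.

For every $\eta>0$, \eqref{dual} now gives
\[
D\bigl(\widehat K,\widehat C(A+\eta)\bigr)=\eta\,\tau(\widehat K)+\ell(A)-\ell(A+\eta)\le\eta/\lambda .
\]
By Lemma~\ref{levy}, $d(\mu_{\widehat C(A)},\mu_{\widehat C(A+\eta)})\le(3\eta/\lambda)^{1/3}$. Together with Theorem~\ref{ridge}, this shows that $\mu^\eta$ has a limit as $\eta\to0$, and that $\mu_{\widehat C(A)}$ converges to this limit almost surely. We define $\mu_{W,\alpha}$ as its image under $x\mapsto x/\alpha$. Since $\tau(\widehat C(A))$ and $\tau(\widehat K)$ stay bounded, the logarithm is uniformly integrable. This gives the limit of the log-determinant.

(ii) We may assume $t\le1$. Choose $\eps\in(\beta,\alpha_c-\alpha)$, and let $Y$ consist of $\lfloor\eps n\rfloor$ new independent columns. Let $\mathcal B_n$ be the event that $A$ has a positive semidefinite completion with at most $\beta n$ eigenvalues below $t$. Choose $\eta>0$ with $f(\alpha+\eps,\eta)<\log(c_0t)-1$, which is possible because $\alpha+\eps<\alpha_c$. For large $n$ and each $X\in\mathcal B_n$, Lemma~\ref{add} shows that
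\[
\ell(A+YY^T+\eta)\ge\log(c_0t)
\]
with conditional probability at least $1/2$. By Theorem~\ref{ridge}, this event has exponentially small probability. So the same is true of $\mathcal B_n$.
\end{proof}

\section{Quasirandom Graphs}\label{secquasi}

A sequence of graphs is \emph{quasirandom} of density $p$ if it converges to the constant graphon $p$. Paley graphs are quasirandom with $p=1/2$ \cite{CGW}. Let $\mathrm{sc}$ be the semicircle law on $[-2,2]$. Let $\mathrm{MP}_\alpha$ be the limiting eigenvalue distribution of $S$. We refer to \cite{MS} for free probability.

\begin{Theorem}\label{quasi}
Let $W\equiv p\in(0,1)$.
\begin{enumerate}
\item[(i)] The critical ratio is the unique solution $\alpha\in(0,1)$ of
\begin{equation}\label{curve}
1-p=(1-\alpha)\max_{t\in\R}\Bigl\{(1-\alpha)\int(x+t)_+^2\,d\,\mathrm{sc}(x)-t^2\Bigr\}.
\end{equation}
\item[(ii)] Let $\alpha>\alpha_c$. For $\theta,\sigma>0$ and $u\in\R$, put $\psi(x)=(x+\sqrt{x^2+4\theta})/2$. Let $\nu$ be the free additive convolution of $\mathrm{MP}_\alpha$ with the semicircle law of mean $-u$ and variance $\sigma^2$. The system
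\begin{equation}\label{system}
\begin{gathered}
\int\psi\,d\nu=1,\qquad\iint\frac{\psi(x)-\psi(y)}{x-y}\,d\nu(x)\,d\nu(y)=p,\\
\operatorname{Var}_\nu\bigl(\psi(x)-x\bigr)=(1-p)\sigma^2
\end{gathered}
\end{equation}
has a solution. For any solution, $\mu_{W,\alpha}$ is the image of $\nu$ under $\psi$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Equation \eqref{curve} gives $\alpha_c\sim p/6$ as $p\to0$, and numerically $\alpha_c\approx0.193$ for Paley graphs. The sufficient condition for existence from rigidity theory \cite{Uhler,GS} requires, by a dimension count, $\alpha\ge1-\sqrt{1-p}$. For Paley graphs this is about $0.293$. The curve \eqref{curve} is the one found in \cite{DGM} for recovering a positive semidefinite matrix from Gaussian measurements.
\end{Remark}

In the rest of the section we put $\bar p=1-p$, and we write $\tau$ and $\|\cdot\|_2$ for the trace and the $L^2$ norm of the limit algebras. We also put $K^\circ=K-\tau(K)$.

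\subsection{The limit algebra}

Let $\xi_{ml}$, $0\le m<l\le k$, be independent Bernoulli variables of mean $p$. A polynomial $h$ in these variables defines a kernel $b$ of length $k$, by the substitution $\xi_{ml}=g(i_m,i_l)$. By the proof of Lemma~\ref{decomp} and induction on $k$, the block $\wick{M_b}$ differs from an element of $\cP$ by a matrix whose normalized Schatten norms all tend to zero in mean. Denote this element of $\mathcal A$ by $[h]$. Its mixed moments are the limits of \eqref{wick}.

For a constant graphon, deleting the non-root vertices of $F$ changes $b_F$ only by a power of $p$, up to an error which vanishes in mean square. To see this, expand the square into homomorphism densities. So the elements $[h]$ span a dense subspace. Different lengths are orthogonal, and
\[
\|[h]\|_2^2=\alpha^k\,\E h^2,\qquad\pi[h]=[\xi_{0k}h]\quad(k\ge1).
\]
Let $\cH_0\subset\cH$ be the closed span of the symmetric $[h]$ for which $k\ge1$ and $h$ does not involve $\xi_{0k}$. Then $J=(\pi-p)/\sqrt{p\bar p}$ is an isometry on $\cH_0$, and
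\begin{equation}\label{split}
\cH=\R1\oplus\cH_0\oplus J\cH_0 .
\end{equation}

\begin{Lemma}\label{free}
The family $(JY)_{Y\in\cH_0}$ is semicircular with covariance $\tau(YY')$, and it is free from $A$.
\end{Lemma}

\begin{proof}
Consider the trace of a word in $A$ and in symmetric elements $J[h]$. In \eqref{wick} only trees contribute. The bracket tends to an expectation over independent Bernoulli variables $\xi_{vw}$, indexed by the pairs of variable vertices of the tree.

Each block $B$ of the form $J[h]$ is a simple path. It carries the centered factor $\xi_{vw}-p$, where $v,w$ are its ends. For a nonzero contribution, $\xi_{vw}$ must occur in another such block $B'$, whose path then contains that of $B$. Likewise the path of $B'$ is contained in that of a block other than $B'$. Since each edge carries only two steps, this block is $B$. Thus the blocks $J[h]$ are matched in pairs which run along the same path in opposite directions. Different pairs involve different Bernoulli variables, and each pair contributes its inner product.

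Contract the path of each pair to one edge. We obtain a sum over the non-crossing pairings of the letters $J[h]$. Each term is the product of their covariances and of the moments of $A$ in the regions cut out by the pairing. This is the moment formula for a semicircular family free from $A$. It extends to all of $\cH_0$ by linearity and continuity, since $\|JY\|=2\|Y\|_2$.
\end{proof}

Let $s$ be a standard semicircular element free from $A$, and let $T=A+\eta$, now with $\eta\ge0$. We call $(\theta,\sigma,u)$, with $\theta,\sigma>0$, \emph{admissible} if $K=\psi(T+\sigma s-u)^{-1}$ satisfies
\begin{equation}\label{adm}
\tau(\theta K)=u,\qquad\tau(\theta Ks)=-\sigma\bar p,\qquad\|\theta K^\circ\|_2^2=\sigma^2\bar p .
\end{equation}

\begin{Lemma}\label{transfer}
If $(\theta,\sigma,u)$ is admissible, there is a bounded, invertible exact solution in $\cH$ with the same law as $K$.
\end{Lemma}

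\begin{proof}
Put $\chi(x)=\psi(x)-x=\theta/\psi(x)$. For a unit vector $Y\in\cH_0$, put $Z_Y=T+\sigma JY-u$. By Lemma~\ref{free}, the pair $(A,JY)$ has the law of $(A,s)$, and $\chi(Z_Y)$ is orthogonal to $JY'$ whenever $Y'\perp Y$. By \eqref{split} and \eqref{adm},
\[
\chi(Z_Y)=u-\sigma\bar p\,JY-\sigma\sqrt{p\bar p}\;\Theta(Y)
\]
for some unit vector $\Theta(Y)\in\cH_0$.

All the $Z_Y$ have the same compact spectrum. On its convex hull, $-(1-\kappa)\le\chi'<0$ for some $\kappa>0$. There we have $(\chi(x)-\chi(y))^2\le-(1-\kappa)(\chi(x)-\chi(y))(x-y)$. Integrate this against the measure $\tau(E_Y(dx)E_{Y'}(dy))$, where $E_Y$ is the spectral measure of $Z_Y$. We get
\[
\sigma^2\bar p^2\|Y-Y'\|_2^2+\sigma^2p\bar p\,\|\Theta(Y)-\Theta(Y')\|_2^2\le(1-\kappa)\sigma^2\bar p\,\|Y-Y'\|_2^2 .
\]
That is, $\|\Theta(Y)-\Theta(Y')\|_2^2\le(1-\kappa/p)\|Y-Y'\|_2^2$. Hence $\Theta$ has a fixed point $Y$. For this $Y$, the definition of $J$ gives
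\[
\chi(Z_Y)=u-\sigma\sqrt{\bar p/p}\;\pi Y,\qquad\psi(Z_Y)-T=-\sigma\sqrt{p/\bar p}\;(1-\pi)Y .
\]
So $\psi(Z_Y)^{-1}=\chi(Z_Y)/\theta$ is an exact solution.
\end{proof}

\subsection{Proof of Theorem~\ref{quasi}}

We work in the self-adjoint part of $L^2$ of the von Neumann algebra generated by $A$ and $s$. Consider the closed convex cone and the functional
\[
\cC=\bigl\{K\ge0:\ \tau(Ks)+\sqrt{\bar p}\,\|K^\circ\|_2\le0\bigr\},\qquad
\Phi_\eta(K)=\tau(KT)-\tau\log K-1 .
\]
Since $\|s\|=2$, we have $\|K^\circ\|_2\le2\tau(K)/\sqrt{\bar p}$ on $\cC$. So the minimum
\[
\lambda_*=\min\{\tau(KA):K\in\cC,\ \tau(K)=1\}
\]
is attained, by weak compactness.

\emph{Step 1. Admissible triples exist if $\lambda_*+\eta>0$.} The functional $\Phi_\eta$ is convex and lower semicontinuous. On $\cC$ it satisfies
\begin{equation}\label{coercive}
\Phi_\eta(K)\ge(\lambda_*+\eta)\tau(K)-\log\tau(K)-1\ge\log(\lambda_*+\eta).
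\end{equation}
So it has a minimizer $K$ on $\cC$. The element $1-s/4$ satisfies the constraint strictly. The Karush--Kuhn--Tucker theorem therefore gives a multiplier $\sigma\ge0$ and a subgradient $H$ of $K\mapsto\|K^\circ\|_2$ such that
\[
K^{-1}=T+\sigma s+\sigma\sqrt{\bar p}\,H,\qquad\tau(H)=0,\quad\|H\|_2\le1 .
\]
If $\sigma=0$, then $K=T^{-1}$ violates the constraint. So $\sigma>0$ and the constraint is an equality. If $K$ were a scalar, then $\|A^\circ+\sigma s\|_2\le\sigma\sqrt{\bar p}$, which is false. So $H=K^\circ/\|K^\circ\|_2$.

Put $\theta=\sigma\sqrt{\bar p}/\|K^\circ\|_2$ and $u=\theta\tau(K)$. Then $K^{-1}-\theta K=T+\sigma s-u$, which means $K^{-1}=\psi(T+\sigma s-u)$, and \eqref{adm} holds. Also $\tau(KT)=1$. For $\eta>0$, Lemma~\ref{transfer} and Theorem~\ref{ridge} now give
\[
f(\alpha,\eta)=\min_{\cC}\Phi_\eta .
\]

\emph{Step 2. The critical ratio.} If $\lambda_*>0$, then $\inf_\eta f(\alpha,\eta)>-\infty$ by \eqref{coercive}. If $\lambda_*=0$, with minimizer $K_*$, then $\Phi_\eta(1+K_*/\eta)\to-\infty$ as $\eta\to0$. So we must decide when $\lambda_*=0$.

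Let $Q$ be the projection onto the kernel of $A$, and let $\cK=\{K\ge0:K=QKQ\}$. Then $\lambda_*=0$ if and only if $\cC\cap\cK\ne\{0\}$. For $\alpha\ge1$ we have $Q=0$, so $\lambda_*>0$.

Let $\alpha<1$, so that $\tau(Q)=1-\alpha$. On $\cK$ we have $\|K^\circ\|_2^2\ge\alpha\|K\|_2^2$. Hence $\cK^\circ=\{K^\circ:K\in\cK\}$ is a closed convex cone. Let $m$ be the norm of the projection of $-s$ onto $\cK^\circ$. Then $\cC\cap\cK\ne\{0\}$ if and only if $m^2\ge\bar p$. Moreover,
\[
m^2=1-\min_t\operatorname{dist}(t-s,\cK)^2=\max_t\bigl\{\|(Q(t-s)Q)_+\|_2^2-t^2\bigr\}.
\]
The compression $QsQ$ is semicircular of variance $1-\alpha$ for the normalized trace $\tau/\tau(Q)$. After replacing $t$ by $\sqrt{1-\alpha}\,t$, we see that $m^2$ is the right side of \eqref{curve}. This expression decreases continuously and strictly from $1$ to $0$ on $(0,1)$. This proves (i), and shows that $\lambda_*>0$ for $\alpha>\alpha_c$.

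\emph{Step 3. The limit law.} Let $\alpha>\alpha_c$. By Step 1 there is an admissible triple for $\eta=0$. Take any such triple, and let $K_0$ be the exact solution given by Lemma~\ref{transfer}. For $\eta>0$, let $K_\eta$ be an exact solution given by Step 1 and the same lemma.

We have $\tau(K_\eta K_0^{-1})=\tau(K_\eta A)\le1$ and $\tau(K_0K_\eta^{-1})=1+\eta\tau(K_0)$. Therefore
\[
D(K_0,K_\eta^{-1})\le D(K_0,K_\eta^{-1})+D(K_\eta,K_0^{-1})\le\eta\,\tau(K_0).
\]
By Lemma~\ref{levy}, the limit of $\mu^\eta$ as $\eta\to0$ is the law of $K_0^{-1}$, that is, of $\psi(A+\sigma s-u)$.

Finally, let $Z=A+\sigma s-u$. Free integration by parts gives
\[
\tau(s\,\chi(Z))=\sigma\iint\frac{\chi(x)-\chi(y)}{x-y}\,d\nu_Z(x)\,d\nu_Z(y).
\]
Rescale $(A,\sigma,u,\theta)$ to $(A/\alpha,\sigma/\alpha,u/\alpha,\theta/\alpha^2)$. Then the three conditions \eqref{adm} become exactly \eqref{system}. This proves (ii).\qed

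\end{document}
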